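\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\Cross}{\mathrm{Cross}}
\newcommand{\Merge}{\mathrm{Merge}}
\newcommand{\Exist}{\mathrm{Exist}}
\newcommand{\Unique}{\mathrm{Unique}}
\newcommand{\lr}[3]{#2\xleftrightarrow{#1}#3}

\begin{document}

\title[A short proof of sharpness for GFF level-sets]
{A short proof of the equality of critical parameters for Gaussian free field level-sets}
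\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duminil-Copin, Goswami, Rodriguez and Severo proved that the three critical
parameters $\bar h$, $h_*$ and $h_{**}$ for level-set percolation of the Gaussian
free field on $\Z^d$, $d\ge3$, are equal. We give a short, self-contained proof.
As in their work, the field is compared with a finite-range truncation. The
multi-scale path surgery behind that comparison is replaced by a covariance bound,
which follows in a few lines from the FKG inequality. The same bound yields local
uniqueness. For the truncated field, a quadratic differential inequality takes the
place of the Grimmett--Marstrand construction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Bernoulli percolation on $\Z^d$ has a single transition. Below it, connection
probabilities decay exponentially \cite{Men,AB}. Above it, large clusters are
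locally unique \cite{GM}. For the level-sets of the Gaussian free field, whose study
goes back to \cite{LS,BLM}, renormalization gives similar descriptions at high levels
\cite{RS} and at low levels \cite{DRS}, each valid up to a threshold of its own.
Duminil-Copin, Goswami, Rodriguez and Severo \cite{DGRS} proved that both thresholds
equal the percolation threshold.

Their proof is long, mainly because the level-sets have no uniform finite-energy
property. After two clusters have been explored, the conditioned field near them may
be very atypical, and \cite{DGRS} joins them through a hierarchy of boxes of all
scales, called a bridge. The proof also calls on an adaptation of \cite{GM} to
finite-range models. Muirhead \cite{Mui} has since given a much simpler proof of the
subcritical half of the theorem, for a wide class of Gaussian fields. We know of no
second proof of the supercritical half. The recent argument of Diskin, Easo,
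Radhakrishnan, Sudakov and Tassion \cite{DERST} concerns independent percolation.
Here we prove both halves, without bridges and without \cite{GM}.

\subsection{Main result}
Let $d\ge3$, and let $\varphi$ be the centered Gaussian field on $\Z^d$ whose
covariance is the Green function $g$ of simple random walk. We write $|\cdot|$ for
the sup-norm, $B_R(x)=\{y\in\Z^d:|y-x|\le R\}$ and $B_R=B_R(0)$. The boundary
$\partial\Omega$ consists of the sites of $\Omega$ with a nearest neighbor outside
$\Omega$. The notation $\lr{\omega}{S}{S'}$ means that a nearest-neighbor path in
$\omega\subset\Z^d$ joins $S$ to $S'$. Set
\begin{align*}
h_*&=\inf\big\{h:\P[\lr{\varphi\ge h}{0}{\infty}]=0\big\},\\
h_{**}&=\inf\big\{h:\inf_R\P[\lr{\varphi\ge h}{B_R}{\partial B_{2R}}]=0\big\}.
\end{align*}
Let $\Exist(R,\alpha)$ be the event that $\{\varphi\ge\alpha\}\cap B_R$ has a cluster
of diameter at least $R/5$. Let $\Unique(R,\alpha)$ be the event that all its clusters
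of diameter at least $R/10$ lie in one cluster of $\{\varphi\ge\alpha\}\cap B_{2R}$.
Then $\bar h$ is the supremum of those $h$ for which there are $c,\rho>0$ with
\begin{equation}\label{eq:strong}
\min\big\{\P[\Exist(R,\alpha)],\,\P[\Unique(R,\alpha)]\big\}\ge1-e^{-cR^\rho}
\quad\text{for all }\alpha\le h,\ R\ge1.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{DGRS}}]\label{thm:main}
In every dimension $d\ge3$ one has $\bar h=h_*=h_{**}$.
\end{theorem}

Besides textbook facts, such as the Harris--FKG inequality and Russo's formula, we
quote two results: the OSSS inequality and the $*$-connectedness of outer boundaries
in $\Z^d$. Each is stated where it is used. No result of \cite{DGRS} is assumed.

\subsection{Key strategy: covariance in place of surgery}
We keep the three-step plan of \cite{DGRS}. Let $\varphi^L$ be the truncation of range
$L$ defined in Section~\ref{sec:decomp}, and let $\varphi^\infty=\varphi$. For
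integers $0\le r<R$, put
\[
\theta^L_h(r,R)=\P[\lr{\varphi^L\ge h}{B_r}{\partial B_R}].
\]
The next two properties say that connection, respectively disconnection, has at most
polynomial cost. Each asks for an integer $K\ge2$ such that, for all large $n$,
\begin{align*}
\Con(L,h)&:\qquad \theta^L_h(0,n)\ge n^{-K},\\
\Dis(L,h)&:\qquad 1-\theta^L_h(n,n^K)\ge n^{-K}.
\end{align*}
Both inequalities get weaker as $K$ grows. The first passes to lower levels and the
second to higher levels. For a truncated field, they cannot hold together on an
interval.

\begin{prop}\label{prop:finite}
Let $1\le L<\infty$ and $h_1<h_0$. If $\Con(L,h_0)$ holds, then $\Dis(L,h_1)$ fails.
\end{prop}

Each property survives truncation.

\begin{prop}\label{prop:comparison}
Let $h_0\in\R$ and $\eps>0$.
\begin{enumerate}
\item[(i)] $\Con(\infty,h_0)$ implies $\Con(L,h_0-2\eps)$ for all large $L$.
\item[(ii)] $\Dis(\infty,h_0)$ implies $\Dis(L,h_0+2\eps)$ for all large $L$.
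\end{enumerate}
\end{prop}

Finally, local uniqueness holds wherever disconnection is expensive.

\begin{prop}\label{prop:super}
If $\Con(\infty,h_0)$ holds and $\Dis(\infty,h_0)$ fails, then $h_0\le\bar h$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $h_*\le h_{**}$. If \eqref{eq:strong} holds, then almost surely
$\Exist(2^k,h)$ and $\Unique(2^k,h)$ occur for all large $k$, which produces an
infinite cluster. Hence $\bar h\le h_*$.

Let $h<h_{**}$ and $\eps>0$. A union bound gives $\theta^\infty_h(0,n)\ge cn^{-d}$, so
$\Con(\infty,h)$ holds. If $\Dis(\infty,h-3\eps)$ held, then
Proposition~\ref{prop:comparison} would give $\Con(L,h-\eps)$ and $\Dis(L,h-2\eps)$
for large $L$, contrary to Proposition~\ref{prop:finite}. So
Proposition~\ref{prop:super} applies at level $h-3\eps$ and gives $h-3\eps\le\bar h$.
Thus $h_{**}\le\bar h$.
\end{proof}

The main simplification is the following. Let $A$ be a crossing event, and let $A'$ be
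the same event when two given sites $x,y$ are declared to be joined. Let $G$ be the
event that an open path joins $x$ to $y$ in a box around them. Since
$A\cap G=A'\cap G$, the FKG inequality gives
\[
\P[G]\,\P[A'\setminus A]\le\Cov(1_A,1_G).
\]
For a field of finite range, the covariance is controlled by the derivative of $\P[A]$
with respect to the level near that box. So a pivotal box can be traded for a
derivative, at a price $1/\P[G]$ which is polynomial under $\Con$. We never condition
on a cluster in this step, and the question of finite energy does not arise. The same
argument with a decreasing event $G$ treats the removal of a box under $\Dis$. This is
the ``gluing lemma'', Lemma~\ref{lem:gluing}. Its closest precedent known to us is
Cerf's passage from two-arm events of sites to two-arm events of boxes in Bernoulli
percolation \cite{Cerf}, which also pays the inverse of a two-point function.

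Given the gluing lemma, Proposition~\ref{prop:comparison} is a direct interpolation
in the manner of Aizenman and Grimmett \cite{AG}. For Proposition~\ref{prop:super} we
merge clusters by sprinkling, as Benjamini and Tassion \cite{BT} and \cite{DGRS} do.
We track the merging through the derivative of an expected number of clusters, in the
spirit of \cite{AKN}, so that the gluing lemma applies once more.

The second simplification is in Proposition~\ref{prop:finite}. We consider the
expected number of boundary sites of a domain that are connected to the origin, a
quantity taken from Duminil-Copin and Tassion \cite{DT}. We show that sprinkling
squares it, at the price of a polynomial change of scale. The proof looks for a site
that is well connected to each of two sets, along a path avoiding a small exceptional
set. This device is also central in \cite{DERST}, where it drives an exploration with
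seeds and gives sharp bounds. We need much less, and first moments suffice.

\subsection*{Organization of the paper}
Section~\ref{sec:tools} contains the decomposition of $\varphi$ and the gluing lemma.
Sections~\ref{sec:super}, \ref{sec:comparison} and \ref{sec:finite} prove
Propositions~\ref{prop:super}, \ref{prop:comparison} and \ref{prop:finite}, and can
be read in any order. Sections~\ref{sec:decomp}, \ref{sec:renorm}, \ref{sec:conclude}
and \ref{sec:osss} present known arguments, included to make the proof complete.

\subsection*{Notation}
Constants $c,C\in(0,\infty)$ vary from place to place. They may depend on $d$, $\eps$,
$K$ and the levels fixed at the start of an argument. They depend on a length scale
only when we say so. Sites in a configuration $\omega\subset\Z^d$ are called open. A
function of $\omega$ is \emph{local} if it depends on finitely many sites.

\section{Decomposition of $\varphi$ and ``gluing lemma''}\label{sec:tools}

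\subsection{Decomposition of $\varphi$}\label{sec:decomp}
We use the decomposition of \cite{DGRS}; see also \cite{DGRSY}. Let $Q$ be the
transition matrix of simple random walk with holding probability $1/2$. Then
$g=\frac12\sum_{\ell\ge0}Q^\ell$, and $Q^\ell(0,0)\le C\ell^{-d/2}$ for $\ell\ge1$.

Take independent standard Gaussian variables $Z_{\ell,x}$, for even $\ell\ge0$ and
sites $x$, and $Z_{\ell,e}$, for odd $\ell$ and edges $e$. The \emph{position} of such
a variable is $x$, or the midpoint of $e$. Set $\nu^\ell_x=Z_{\ell,x}$ for even $\ell$,
and $\nu^\ell_x=(4d)^{-1/2}\sum_{e\ni x}Z_{\ell,e}$ for odd $\ell$. The covariance of
$\nu^\ell$ is the identity in the first case and $Q$ in the second. Therefore
\[
\varphi^L=2^{-1/2}\sum_{\ell=0}^LQ^{\lfloor\ell/2\rfloor}\nu^\ell
\]
has covariance $\frac12\sum_{\ell\le L}Q^\ell$, and we realize $\varphi$ as the almost
sure limit of $\varphi^L$. The field $\varphi^0$ is i.i.d. For $1\le L<\infty$,
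\begin{equation}\label{eq:linear}
\varphi^L_x=\sum_ia_{xi}Z_i,\qquad a_{xi}\ge0,\qquad\sum_ia_{xi}\le CL,
\end{equation}
and $a_{xi}=0$ unless the position of $Z_i$ is within distance $L/2$ of $x$. So the
restrictions of $\varphi^L$ to sets at distance greater than $L$ are independent. For
all $L\le\infty$, the field $\varphi^L$ has the symmetries of $\Z^d$ and satisfies the
FKG inequality, by Harris' inequality for the $Z_i$.

For $1\le L<L'\le\infty$, the field $\varphi^{L'}-\varphi^L$ is independent of
$\varphi^L$ and has variance at most $CL^{-1/2}$. Hence, for $R\ge1$ and $\delta>0$,
\begin{equation}\label{eq:tail}
\P\big[\max_{B_R}|\varphi^{L'}-\varphi^L|>\delta\big]\le CR^d\exp(-c\delta^2\sqrt L).
\end{equation}

Let $G_n(x,y)$ be the event that an open path in $B_{2n}(x)$ joins $x$ to $y$, and set
\[
q^L_h(n)=\min_{|x-y|\le n}\P\big[\{\varphi^L\ge h\}\in G_n(x,y)\big].
\]
The next lemma is the reflection argument of \cite{Cerf}, used also in \cite{DGRS}.

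\begin{lemma}\label{lem:twopoint}
Assume $\Con(L,h)$, where $1\le L\le\infty$. There is an integer $b=b(d,L,h)$ such
that $q^L_h(n)\ge n^{-b}$ for all $n\ge2$. If $L=\infty$, we may choose $b$ so that
moreover, for every $\eps>0$,
\begin{equation}\label{eq:twopoint}
q^m_{h-\eps}(6m)\ge m^{-b}\quad\text{for all large }m.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le k\le n$. By $\Con(L,h)$ and a union bound, some $z\in\partial B_k$ is joined
to $0$ in $B_k$ with probability at least $n^{-C}$, where $C=C(d,L,h)$. By symmetry we
may take $z_1=k$. Reflect in the hyperplane $\{x_1=k\}$ and apply FKG. With
probability at least $n^{-2C}$, an open path joins $0$ to $2ke_1$ while staying within
distance $k$ of the segment between them. One can go from $x$ to $y$ in $B_n(x)$ along
at most $d$ coordinate segments of even length and $d$ single edges. So FKG gives the
first claim. The second follows from the first and \eqref{eq:tail}, after increasing
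$b$ by one.
\end{proof}

\subsection{The ``gluing lemma''}
In this subsection constants depend on $d$ only. Fix $1\le L<\infty$ and
$u:\Z^d\to\R$, and let $\omega=\{x:\varphi^L_x\ge u_x\}$. Let $F$ be a local increasing
function of $\omega$. Its mean is smooth in $u$, because $\varphi^L$ contains the
independent i.i.d.\ summand $\varphi^0$. Define
\[
I_x(F)=-\frac{\partial}{\partial u_x}\E[F]\ge0,\qquad\Inf_i(F)=\E|F-F^{(i)}|,
\]
where $F^{(i)}$ is the value of $F$ after $Z_i$ has been resampled. The following
bound is a one-dimensional form of the Russo-type inequalities of \cite{DM,Mui}.

\begin{lemma}\label{lem:influence}
$\Inf_i(F)\le C\sum_xa_{xi}I_x(F)$.
\end{lemma}

\begin{proof}
If $f=1_{[t,\infty)}$ and $Z,Z'$ are independent standard Gaussian variables, then
\[
\E|f(Z)-f(Z')|\le2\P[Z\ge|t|]\le2e^{-t^2/2}=2\sqrt{2\pi}\,\E[Zf(Z)].
\]
As a function of $Z_i$ alone, $F$ is a constant plus a nonnegative combination of such
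steps. Thus $\Inf_i(F)\le C\E[Z_iF]$. Now $\E[Z_iF]$ is the derivative of $\E[F]$ with
respect to a shift of $Z_i$, and shifting $Z_i$ by $t$ amounts to lowering each $u_x$
by $ta_{xi}$.
\end{proof}

\begin{lemma}[Gluing]\label{lem:gluing}
Let $F,F'$ be local increasing functions of $\omega$. Suppose that $F=F'$ on an event
$G$ determined by $\omega\cap B_r(z)$. If $G$ is increasing, then
\[
\P[G]\,\E[F'-F]\le CL\sum_{x\in B_{r+L}(z)}I_x(F).
\]
If $G$ is decreasing, then the same bound holds for $\P[G]\,\E[F-F']$.
\end{lemma}

\begin{proof}
If $G$ is increasing, FKG gives $\P[G]\E[F']\le\E[F'1_G]=\E[F1_G]$. If $G$ is
decreasing, it gives the reverse inequality. In either case it is enough to bound
$|\Cov(F,1_G)|$.

Let $J$ be the set of $i$ such that $a_{xi}\ne0$ for some $x\in B_r(z)$. Let
$\widetilde F$ be the value of $F$ after all $Z_i$, $i\in J$, have been resampled. It
has the law of $F$ and is independent of $G$. Resampling one variable at a time, we get
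\[
|\Cov(F,1_G)|=\big|\E[(F-\widetilde F)1_G]\big|\le\sum_{i\in J}\Inf_i(F).
\]
For $i\in J$, the coefficient $a_{xi}$ vanishes unless $x\in B_{r+L}(z)$.
Lemma~\ref{lem:influence} and \eqref{eq:linear} finish the proof.
\end{proof}

A \emph{link} is a pair $xy$ of distinct sites, and its length is $|x-y|$. For a set
$\Gamma$ of links, let $\omega+\Gamma$ be the graph on $\Z^d$ whose edges are the links
in $\Gamma$ and the lattice edges with both ends open. We identify $\omega$ with
$\omega+\emptyset$. For $r<R$, let $A(r,R)$ be the set of graphs that connect $B_r$ to
$\Z^d\setminus B_{R-1}$. Thus $\theta^L_h(r,R)=\P[\{\varphi^L\ge h\}\in A(r,R)]$.

\begin{corollary}\label{cor:links}
Let $\omega=\{\varphi^L\ge h\}$ and $A=A(r,R)$. Let $\Gamma$ be a random set of links
of bounded length, independent of $\varphi^L$. For $n\ge L$,
\[
\sum_{|x-y|\le n}\P[\omega+\Gamma\notin A,\ \omega+\Gamma+xy\in A]
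\le-\frac{Cn^{2d+1}}{q^L_h(n)}\,\partial_h\P[\omega+\Gamma\in A].
\]
\end{corollary}

\begin{proof}
Only finitely many sites and links matter. Condition on $\Gamma$, and apply
Lemma~\ref{lem:gluing} with $F=1\{\omega+\Gamma\in A\}$,
$F'=1\{\omega+\Gamma+xy\in A\}$ and $G=G_n(x,y)$. When we sum over $x,y$, each
$I_w(F)$ appears at most $Cn^{2d}$ times, and $\sum_wI_w(F)=-\partial_h\E[F]$.
\end{proof}

\section{Local uniqueness regime}\label{sec:super}

We prove Proposition~\ref{prop:super}. Assume that $\Con(\infty,h_0)$ holds and
$\Dis(\infty,h_0)$ fails. Fix $\eps>0$ and set $h=h_0-9\eps$. Our goal is
\eqref{eq:strong}.

\subsection{From connection to local uniqueness}
Given a scale $N$, consider the following properties of a field $\chi:\Z^d\to\R$.
\begin{itemize}
\item $\Cross(\alpha)$: some path in $\{\chi\ge\alpha\}$ joins $B_N$ to
$\partial B_{8N}$.
\item $\Merge(\alpha,\beta)$: all paths in $\{\chi\ge\alpha\}\cap B_{5N}$ from $B_{4N}$
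to $\partial B_{5N}$ lie in one cluster of $\{\chi\ge\beta\}\cap B_{5N}$.
\end{itemize}

\begin{lemma}\label{lem:merge}
Let $b$ be as in \eqref{eq:twopoint} for the level $h_0$, and let
$N=m^{2(b+2d+3)}$. Along some sequence $m\to\infty$, the probability that $\varphi^m$
satisfies both $\Cross(h+8\eps)$ and $\Merge(h+4\eps,h+3\eps)$ tends to $1$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the event that each box $B_m(x)$, $x\in B_{5N}$, is joined to
$\partial B_{8N}$ in $\{\varphi^m\ge h+8\eps\}$. It implies $\Cross(h+8\eps)$. Use the
failure of $\Dis(\infty,h_0)$ with the exponent $K$ for which $m^K=N^{2d+1}$. By a
union bound and \eqref{eq:tail}, $\P[\mathcal A^c]\le N^{-d}$ for infinitely many $m$.
Take $m$ large with this property.

Put $\Lambda=B_{5N}$ and $\Lambda_j=B_{r_j}$, where $r_j=5N-j\lfloor N/(2d)\rfloor$
and $0\le j\le2d$. A \emph{boundary cluster} of $\omega$ is a cluster of
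$\omega\cap\Lambda$ that meets $\partial\Lambda$. Let
\[
V_j(\omega)=\big(\#\{\text{boundary clusters meeting }\Lambda_j\}-1\big)^+.
\]
We shall find deterministic functions
$h+4\eps\equiv u_0\ge u_1\ge\dots\ge u_{2d}\ge h+3\eps$ such that the numbers
$v_j=\E[V_j(\{\varphi^m\ge u_j\})]$ satisfy
\begin{equation}\label{eq:contract}
v_{j+1}\le N^{-1/2}v_j+C/N.
\end{equation}
Since $v_0\le CN^{d-1}$, this gives $v_{2d}\le C/N$. The lemma follows, because
$B_{4N}\subset\Lambda_{2d}$, so that $V_{2d}(\{\varphi^m\ge u_{2d}\})=0$ implies
$\Merge(h+4\eps,h+3\eps)$.

\emph{Choice of $u_{j+1}$.} For a graph on $\Z^d$, let $\mathcal N$ count the
components of its restriction to $\Lambda$ that meet $\partial\Lambda$. Isolated
vertices count as components, so $\mathcal N(\omega)$ is decreasing in $\omega$.
Opening sites of $\Lambda_j^\circ=\Lambda_j\setminus\partial\Lambda_j$ can change
$\mathcal N$ only by merging boundary clusters that meet $\Lambda_j$. It therefore
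lowers $\mathcal N(\omega)$ by at most $V_j(\omega)$. So, as $t$ runs over
$[0,\eps/(2d)]$, the mean of
$\mathcal N(\{\varphi^m\ge u_j-t1_{\Lambda_j^\circ}\})$ drops by at most $v_j$. By the
mean value theorem, we can choose $u_{j+1}=u_j-t1_{\Lambda_j^\circ}$, with $t$ in this
interval, so that for $\omega=\{\varphi^m\ge u_{j+1}\}$
\begin{equation}\label{eq:slow}
\sum_{x\in\Lambda_j^\circ}I_x(-\mathcal N)\le Cv_j.
\end{equation}
Let $X$ be the number of pairs $(x,y)$ in different boundary clusters of $\omega$, with
$|x-y|\le6m$ and $B_{14m}(x)\subset\Lambda_j$.

\emph{Upper bound on $X$.} A link between different boundary clusters lowers
$\mathcal N$ by one. Apply Lemma~\ref{lem:gluing} with $F=-\mathcal N(\omega)$,
$F'=-\mathcal N(\omega+xy)$ and $G=G_{6m}(x,y)$. Here $\P[G]\ge m^{-b}$ by
\eqref{eq:twopoint}. Summing over $x,y$ and using \eqref{eq:slow}, we obtain
\[
\E[X]\le Cm^{b+2d+1}v_j.
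\]

\emph{Lower bound on $X$.} Suppose that $\mathcal A$ occurs and $V_{j+1}(\omega)\ge1$.
Let $\mathscr C$ be a boundary cluster meeting $\Lambda_{j+1}$, and let
$r_{j+1}\le r\le r_j-15m$. For each $z\in\partial B_r$, the box $B_m(z)$ meets
$\mathscr C$ or meets another boundary cluster. Both cases occur, since at least two
boundary clusters meet $\partial B_r$. As $\partial B_r$ is connected, the two cases
occur at equal or adjacent sites. This gives a pair $(x,y)$ counted by $X$, with
$x\in\mathscr C$ and $r-m\le|x|\le r+m$. Varying $r$ and $\mathscr C$, we find that
$X\ge cNm^{-1}V_{j+1}(\omega)$ on $\mathcal A$.

Since $V_{j+1}\le CN^{d-1}$ always, the two bounds give
\[
v_{j+1}\le Cm^{b+2d+2}N^{-1}v_j+CN^{d-1}\P[\mathcal A^c].
\]
This implies \eqref{eq:contract} for large $m$.
\end{proof}

\subsection{Renormalization}\label{sec:renorm}
We now run a standard sprinkled renormalization, as in \cite{RS,DRS}. Tile $\Z^d$ by
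the \emph{blocks} $B_N(\hat z)$, where $\hat z=(2N+1)z$ and $z\in\Z^d$. Adjacency and
distance between blocks refer to the labels $z$. Call $z$ \emph{good for $\chi$} if
\begin{itemize}
\item $\chi(\hat z+\cdot)$ satisfies $\Cross(h+6\eps)$ and $\Merge(h+6\eps,h+\eps)$,
and
\item $\chi-\varphi^0\ge-N$ on $B_N(\hat z)$.
\end{itemize}
Otherwise call it \emph{bad for $\chi$}. When no field is named, we mean
$\chi=\varphi$. Let $\ell_k=100^{k+1}$.

\begin{lemma}\label{lem:renorm}
For a suitable $N$ and all $k\ge0$, the probability that a path of bad blocks joins
$B_{\ell_k}$ to $\partial B_{2\ell_k}$ is at most $e^{-2^k}$.
\end{lemma}

\begin{proof}
Let $L_k=N\ell_k$. Call a block \emph{$k$-bad} if it is bad for some $\chi$ with
$\sup|\chi-\varphi^{L_k}|\le2^{-k}\eps$. This depends only on the $Z_i$ within distance
$8N+L_k/2$ of its center. Let $p_k$ be the probability that a path of $k$-bad blocks
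joins $B_{\ell_k}$ to $\partial B_{2\ell_k}$.

Take $m$ and $N$ from Lemma~\ref{lem:merge}. With probability tending to $1$, the
event of that lemma occurs, $|\varphi^{L_0}-\varphi^m|\le\eps$ on $B_{8N}$, and
$\varphi^{L_0}-\varphi^0\ge\eps-N$ on $B_N$. In that case the block $0$ is not
$0$-bad. Hence $p_0\to0$ along our sequence.

For large $N$ and any $L'\in(L_k,\infty]$, \eqref{eq:tail} gives
\begin{equation}\label{eq:eta}
\P\big[\max_{B_{7L_{k+1}}}|\varphi^{L'}-\varphi^{L_k}|>2^{-k-1}\eps\big]
\le\exp(-c2^k\sqrt N)=:\eta_k.
\end{equation}
Off this event, with $L'=L_{k+1}$, every $(k+1)$-bad block in $B_{2\ell_{k+1}}$ is
$k$-bad. A path from $B_{\ell_{k+1}}$ to $\partial B_{2\ell_{k+1}}$ joins
$B_{\ell_k}(y)$ to $\partial B_{2\ell_k}(y)$ for two points
$y\in\ell_k\Z^d\cap B_{3\ell_{k+1}}$ at distance at least $98\ell_k$ from each other.
The two corresponding events for $k$-bad blocks are independent. Therefore
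$p_{k+1}\le C_0p_k^2+\eta_k$, where $C_0=C_0(d)\ge1$.

Choose $N$ so that $p_0\le(2eC_0)^{-1}$ and $\eta_k\le(4C_0)^{-1}e^{-2^{k+1}}$ for all
$k$. By induction, $p_k\le(2C_0)^{-1}e^{-2^k}$. By \eqref{eq:eta} with $L'=\infty$, the
probability in the lemma is at most $p_k+\eta_k\le e^{-2^k}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:super}}\label{sec:conclude}
Fix this $N$, on which constants may now depend. For a good block $z$, let
$\mathscr C_z$ be the cluster of $\{\varphi\ge h+\eps\}\cap B_{5N}(\hat z)$ singled out
by $\Merge$. It meets $B_N(\hat z)$. Suppose that $z,z'$ are good and $*$-adjacent,
meaning that $|z-z'|=1$. The path given by $\Cross$ for $z'$ starts in
$B_{4N}(\hat z)$ and reaches $\partial B_{5N}(\hat z)$. So its first site lies in
$\mathscr C_z\cap\mathscr C_{z'}$.

Let $R$ be large. Let $\mathcal H$ be the event that all components of
$\{z\in B_R:z\text{ is bad}\}$ have diameter at most $\sqrt R$. By
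Lemma~\ref{lem:renorm}, $\P[\mathcal H^c]\le CR^de^{-cR^\rho}$ with
$\rho=\frac12\log_{100}2$. Assume that $\mathcal H$ occurs.

\emph{A large cluster at level $h+\eps$.} Fill each of these components by adding the
finite components of its complement. Call a block \emph{free} if it lies in no filled
component. Let $H$ be a filled component that is maximal for inclusion. Its outer
boundary, the set of blocks outside $H$ and adjacent to it, consists of free blocks.
Indeed, such a block lies in none of the bad components, and any component surrounding
it would surround $H$ as well. We use the following fact \cite{DP,Tim}: \emph{if a
finite set $H\subset\Z^d$ and its complement are both connected, then the outer
boundary of $H$ is $*$-connected.}

Any two free blocks meeting $B_R$ are therefore joined by a $*$-path of free blocks
inside $B_{3R/2}$. To see this, take a shortest path of blocks between them, and go
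around each maximal filled component that it enters. The blocks used are good. Hence
one cluster $\mathscr C$ of $\{\varphi\ge h+\eps\}\cap B_{2R}$ meets every free block
that meets $B_R$.

A path of blocks of diameter greater than $\sqrt R$ cannot stay in one maximal filled
component, so it contains a free block. In particular $\mathscr C$ meets both
$B_{R/4}$ and $B_R\setminus B_{R/2}$, which gives $\Exist(R,\alpha)$ for all
$\alpha\le h$. Also, every connected subset of $B_R$ of diameter at least $R/10$ meets
at least $c\sqrt R$ free blocks.

\emph{Uniqueness at level $\alpha\le h$.} We argue as in \cite[Section 4.3]{DGRS}.
Condition on $\varphi-\varphi^0$ and on the sets $\{\varphi\ge h+\eps\}$ and
$\{\varphi\ge h+6\eps\}$. This determines $\mathcal H$, the free blocks and
$\mathscr C$, and it makes the variables $\varphi_x$ independent. A site of a good block
lies in $\{\varphi\ge\alpha\}$ with conditional probability at least
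\[
\inf_{t\ge-N}\P[\varphi^0_0+t\ge h\mid\varphi^0_0+t<h+\eps].
\]
This is positive, since the probability is continuous and positive in $t$ and tends to
$1$ as $t\to\infty$.

Explore the cluster of a site $x\in B_R$ in $\{\varphi\ge\alpha\}\cap B_{2R}$ one block
at a time. First reveal the block of $x$. Then repeatedly reveal a new block containing
a site of $B_{2R}$ adjacent to the part of the cluster found so far. Whenever the
revealed block is free and meets $B_R$, it is entirely open with conditional
probability at least $c$. If it is, the cluster of $x$ contains $\mathscr C$. So the
probability that this cluster meets $c\sqrt R$ such blocks and does not contain
$\mathscr C$ is at most $e^{-c\sqrt R}$. A union bound over $x$ gives
\[
\P[\Unique(R,\alpha)^c]\le\P[\mathcal H^c]+CR^de^{-c\sqrt R}.
\]
This proves \eqref{eq:strong} for large $R$. The remaining $R$ are covered by
decreasing $c$, since both events occur when $\varphi\ge h$ on $B_{2R}$. Thus
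$h_0-9\eps\le\bar h$ for every $\eps>0$.\qed

\section{Interpolation scheme}\label{sec:comparison}

\subsection{Setting of the proof}
We obtain Proposition~\ref{prop:comparison} by halving the range repeatedly. Fix $h_0$
and $\eps>0$, and write $\delta_L=L^{-1/8}$.

\begin{lemma}\label{lem:halve}
The following hold for all large $L$, uniformly in $h$, $r$ and $R$.
\begin{enumerate}
\item[(i)] Assume $\Con(\infty,h_0)$. If $h\le h_0-\eps$ and $r<R$, then
\[
\theta^{2L}_h(r,R)\le\theta^L_{h-2\delta_L}(r,R).
\]
\item[(ii)] Assume $\Dis(\infty,h_0)$ with exponent $K$. If $h\ge h_0+\eps$ and
$R-r>2(2L)^K$, then
\[
\theta^{2L}_h(r,R)\ge\theta^L_{h+2\delta_L}(r,R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Take $L$ so large that Lemma~\ref{lem:halve} applies at all scales $2^kL$ and
$\sum_{k\ge0}2\delta_{2^kL}\le\eps$. Iterating part (i) gives
\[
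\theta^L_{h_0-2\eps}(0,n)\ge\lim_{k\to\infty}\theta^{2^kL}_{h_0-\eps}(0,n)
\ge\theta^\infty_{h_0}(0,n),
\]
which proves the first claim. For the second, let $n$ be large and choose
$L'=2^kL\in(n/4,n/2]$. Then $n^K-n>2(L')^K$, so part (ii) can be iterated from $L'$
down to $L$. Together with \eqref{eq:tail}, this gives
\[
\theta^L_{h_0+2\eps}(n,n^K)\le\theta^{L'}_{h_0+\eps}(n,n^K)
\le\theta^\infty_{h_0}(n,n^K)+Cn^{Kd}e^{-c\sqrt n}\le1-\tfrac12n^{-K}.
\]
So $\Dis(L,h_0+2\eps)$ holds with exponent $K+1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:halve}}
Let $A=A(r,R)$. Write $\varphi^{2L}-\varphi^L=\sum_{z\in L\Z^d}\zeta^z$, where
$\zeta^z$ is the contribution of the variables with position in $z+[0,L)^d$. The fields
$\zeta^z$ are independent of each other and of $\varphi^L$. Each vanishes outside
$B_{2L}(z)$ and has variance at most $CL^{-1/2}$. Call $z$ a \emph{defect} if
$\max|\zeta^z|>5^{-d}\delta_L$. Defects occur independently, with a common probability
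\[
p\le CL^d\exp(-cL^{1/4}).
\]
Let $D$ be the union of the boxes $B_{2L}(z)$ over all defects. A site lies in
$B_{2L}(z)$ for at most $5^d$ points $z\in L\Z^d$. So
$|\varphi^{2L}-\varphi^L|\le\delta_L$ off $D$, and
\begin{equation}\label{eq:sandwich}
\{\varphi^L\ge h+\delta_L\}\setminus D\ \subset\ \{\varphi^{2L}\ge h\}\ \subset\
\{\varphi^L\ge h-\delta_L\}\cup D.
\end{equation}
We now let the density of defects vary. Under $\P_t$, for $t\le1/2$, the points of
$L\Z^d$ are defects with probability $t$, independently of each other and of
$\varphi^L$. Write $\omega=\{\varphi^L\ge\lambda\}$.

\smallskip
\emph{Part (i).} Let $\Gamma_z$ be the set of all links in $B_{3L}(z)$, and let
$\Gamma$ be the union of $\Gamma_z$ over the defects. Set
$f(t,\lambda)=\P_t[\omega+\Gamma\in A]$. By Russo's formula,
\[
\partial_tf=\frac1{1-t}\sum_z\P_t[\omega+\Gamma\notin A,\ \omega+\Gamma+\Gamma_z\in A].
\]
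If adding $\Gamma_z$ creates a crossing, then so does adding one of its links, namely
the link between the first and last visits of the crossing to $B_{3L}(z)$. A link
belongs to at most $7^d$ of the sets $\Gamma_z$. So Corollary~\ref{cor:links} with
$n=6L$, and \eqref{eq:twopoint}, give $\partial_tf\le-L^C\partial_\lambda f$ for
$\lambda\le h_0-\eps$. In this region $f$ is therefore nonincreasing in the direction
$(1,L^C)$. Since $L^Cp\le\delta_L$ for large $L$, \eqref{eq:sandwich} yields
\[
\theta^{2L}_h(r,R)\le f(p,h-\delta_L)\le f(0,h-\delta_L-L^Cp)
\le\theta^L_{h-2\delta_L}(r,R).
\]

\emph{Part (ii).} Set $f(t,\lambda)=\P_t[\omega\setminus D\in A]$, and
\[
F=1\{\omega\setminus D\in A\},\qquad F_z=1\{\omega\setminus(D\cup B_{2L}(z))\in A\}.
\]
Russo's formula now reads $-\partial_tf=(1-t)^{-1}\sum_z\E_t[F-F_z]$. Let $G_z$ be the
decreasing event that no path in $\omega$ joins $B_{2L}(z)$ to
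$\partial B_{(2L)^K}(z)$. For $\lambda\ge h_0+\eps$, the hypothesis and \eqref{eq:tail}
give $\P[G_z]\ge\frac12(2L)^{-K}$. On $G_z$, an open path that visits $B_{2L}(z)$ has
diameter less than $R-r$, so $F=F_z$. Apply Lemma~\ref{lem:gluing} conditionally on
$D$, and sum over $z$. This gives $-\partial_tf\le-L^C\partial_\lambda f$, so $f$ is
nondecreasing in the direction $(1,-L^C)$. As before,
\[
\theta^{2L}_h(r,R)\ge f(p,h+\delta_L)\ge f(0,h+\delta_L+L^Cp)
\ge\theta^L_{h+2\delta_L}(r,R).
\]
This completes the proof.\qed

\section{Proof of Proposition~\ref{prop:finite}}\label{sec:finite}

Fix $1\le L<\infty$ and levels $h_1<h<h_0$, and assume $\Con(L,h_0)$. In this section
constants may depend on $L$. We write $\omega=\{\varphi^L\ge h\}$.

\subsection{Existence of an infinite cluster}\label{sec:osss}

\begin{lemma}\label{lem:perc}
$\P[\lr{\omega}{0}{\infty}]>0$.
\end{lemma}

We use the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}. It rests on the OSSS
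inequality \cite{OSSS}; see \cite{DRTb} for general product spaces. \emph{Let $F$ be a
$\{0,1\}$-valued function of finitely many independent variables $Z_i$. Suppose that a
randomized algorithm determines $F$ by reading variables one at a time, and reads $Z_i$
with probability $\delta_i$. Then $\mathrm{Var}(F)\le\sum_i\delta_i\Inf_i(F)$.}

\begin{proof}
For $\lambda\in[h,h_0]$, write $\theta_n=\theta^L_\lambda(0,n)$, $\theta_0=1$ and
$\Sigma_n=\sum_{k<n}\theta_k$. To decide whether $0$ is joined to $\partial B_n$, pick
$k$ uniformly in $\{1,\dots,n\}$ and explore the clusters of $\partial B_k$ in $B_n$.
To examine a site $y$, read all $Z_i$ with $a_{yi}\ne0$. A site $y$ is examined only if
$|y|=k$ or one of its neighbors is joined to $\partial B_k$. Averaging over $k$ gives
$\delta_i\le C\Sigma_n/n$ for all $i$. By Lemma~\ref{lem:influence} and
\eqref{eq:linear}, the influences sum to at most $-C\partial_\lambda\theta_n$. Also
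$1-\theta_n\ge\P[\varphi^L_0<h]>0$. So OSSS gives
\[
-\partial_\lambda\theta_n\ge c\,n\theta_n/\Sigma_n,\qquad n\ge1.
\]
Let $h'=(h+h_0)/2$ and let $n$ be large. Integration over $[h',h_0]$ gives
$n^{-K}\le\theta_n(h_0)\le\exp(-cn/\Sigma_n(h'))$, so $\Sigma_n(h')\ge\sqrt n$. On
$[h,h']$ we deduce that
\[
-\partial_\lambda\sum_{k=1}^n\frac{\theta_k}k\ge c\sum_{k=1}^n\frac{\theta_k}{\Sigma_k}
\ge c\log\Sigma_{n+1}\ge c\log n.
\]
Hence $\sum_{k=1}^n\theta_k(h)/k\ge c\log n$, and $\theta_k(h)$ does not tend to $0$.
\end{proof}

\subsection{Decay of disconnection probabilities}
For $s\in[0,1]$, let $\Gamma_s$ contain each link of length at most $L+2$ with
probability $s$, independently of the other links and of $\omega$. Set
$\omega_s=\omega+\Gamma_s$. This graph satisfies FKG. For $S\subset\Omega\subset\Z^d$,
let $\mathcal C_s=\mathcal C_s(S,\Omega)$ be the set of sites connected to $S$ in the
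restriction of $\omega_s$ to $\Omega$. It contains $S$.

Write $U^+$ for the set of sites within distance $L+1$ of $U$. The event
$\{\mathcal C_s=U\}$ depends only on the sites within distance $1$ of $U$ and the links
with an end in $U$. Therefore
\begin{equation}\label{eq:fresh}
\{\mathcal C_s=U\}\text{ is independent of the restriction of }\omega_s\text{ to }
\Z^d\setminus U^+.
\end{equation}
The links are long enough to cross this gap: every site in or adjacent to $U^+$ is
within distance $L+2$ of $U$.

When $\Omega\setminus S$ and $\partial\Omega$ are finite, define
$T_s(S,\Omega)=\E|\mathcal C_s\cap\partial\Omega|$, which is a polynomial in $s$. Set
\[
\kappa_s(m)=\inf\{T_s(\{0\},\Omega):\ \Omega\supset B_m\text{ finite}\}.
\]
This is nondecreasing in $s$, and it is at most $|\partial B_m|$.

\begin{lemma}\label{lem:start}
$\kappa_0(m)\to\infty$ as $m\to\infty$.
\end{lemma}

\begin{lemma}[Squaring]\label{lem:square}
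There are $c>0$ and an integer $a\ge2$ such that the following holds for all large $m$.
Let $S\subset\Omega$ with $\Omega\setminus S$ and $\partial\Omega$ finite. Let
$\mathcal L_s$ be the event that $\Omega$ contains $m^a$ vertex-disjoint lattice paths,
open or not, from $\mathcal C_s$ to $\partial\Omega$. Then, for
$0\le s<s+\delta\le1$,
\[
T_{s+\delta}(S,\Omega)\ge c\,\delta\,\kappa_s(m)^2\,\P[\mathcal L_s].
\]
\end{lemma}

We first deduce the proposition from these two lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $f(s,\lambda)=\P[\{\varphi^L\ge\lambda\}+\Gamma_s\in A(n,R)]$. Russo's formula and
Corollary~\ref{cor:links} give $\partial_sf\le-C\partial_\lambda f$ for $s\le1/2$ and
$\lambda\le h$. So we can fix $\sigma\in(0,1/6]$ such that
\begin{equation}\label{eq:unlink}
\P[\omega_{3\sigma}\in A(n,R)]\le\theta^L_{h_1}(n,R)\quad\text{for all }n<R.
\end{equation}

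\emph{Growth of $\kappa$.} Let $S=\{0\}$, and let $\Omega\supset B_{m^a}$ be finite. If
$0$ is in an infinite cluster of $\omega$, then $\mathcal C_s$ meets $m^a$ parallel
coordinate hyperplanes. Each of them contains a straight path in $\Omega$ from
$\mathcal C_s$ to $\partial\Omega$. By Lemmas~\ref{lem:perc} and \ref{lem:square},
there is $c_1\in(0,1]$ with
\[
\kappa_{s+\delta}(m^a)\ge c_1\delta\,\kappa_s(m)^2.
\]
Let $m_{k+1}=m_k^a$, $s_k=\sigma(1-2^{-k})$ and
$y_k=c_1\sigma2^{-k-2}\kappa_{s_k}(m_k)$. Then $y_{k+1}\ge y_k^2$. By
Lemma~\ref{lem:start} we can take $m_0$ so large that $y_0\ge2$. Hence
$\kappa_\sigma(m_k)\ge2^{2^k}$.

\emph{Disconnection.} Let $n=m_{k+1}<R$ and $B_n\subset U\subset B_{R-1}$. Put
$\Omega=\Z^d\setminus U^+$ and $S=\Omega\setminus B_{R-1}$. Take $n$ parallel lattice
lines through $B_n$, and follow each from far away until it is about to enter $U^+$.
This gives $n$ disjoint paths from $S$ to $\partial\Omega$. By Lemma~\ref{lem:square},
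\[
T_s(S,\Omega)\ge c\sigma2^{2^k}\quad\text{for }s\in[2\sigma,1].
\]
If $\omega_s\notin A(n,R)$, then $\mathcal C_s(B_n,\Z^d)$ is such a set $U$. For each
$x\in\mathcal C_s(S,\Omega)\cap\partial\Omega$, adding a link from $x$ to $U$ then makes
$A(n,R)$ occur. So Russo's formula and \eqref{eq:fresh} give
\[
-\partial_s\P[\omega_s\notin A(n,R)]\ge c\sigma2^{2^k}\,\P[\omega_s\notin A(n,R)],
\qquad s\in[2\sigma,3\sigma].
\]
We integrate and use \eqref{eq:unlink} to get
\[
1-\theta^L_{h_1}(m_{k+1},R)\le\exp(-c\sigma^22^{2^k})\quad\text{for all }R>m_{k+1}.
\]
Since $\log m_{k+1}=a^{k+1}\log m_0$, this decays faster than any power of $m_{k+1}$.
So $\Dis(L,h_1)$ fails.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:start} and \ref{lem:square}}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Let $m>L$, and let $\mathcal F_m$ be generated by the $Z_i$ with position in
$[-m/2,m/2]^d$. Let $E$ be the event that $0$ is not in an infinite cluster of
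$\omega$. Given a finite $\Omega\supset B_m$ and $x\in\partial\Omega$, set
$\pi_x=\P[\lr{\omega\cap\Omega}{0}{x}\mid\mathcal F_m]$. Since $\varphi^L_x$ is
independent of $\mathcal F_m$, we have $\pi_x\le\P[0\in\omega]<1$. Harris' inequality
for the remaining variables gives
\[
\P[E\mid\mathcal F_m]\ge\prod_{x\in\partial\Omega}(1-\pi_x)
\ge\exp\Big(-C\sum_{x\in\partial\Omega}\pi_x\Big).
\]
Thus $\kappa_0(m)\ge c\,\E\big[-\log\P[E\mid\mathcal F_m]\big]$. By martingale
convergence, the integrand tends to infinity almost surely on $E^c$. Since
$\P[E^c]>0$, Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
Write $T_s=T_s(S,\Omega)$ and $\kappa=\kappa_s(m)$. For large $m$ we have
$2\le\kappa\le m^d$ for all $s$. It is enough to prove
\begin{equation}\label{eq:quadratic}
T_s+\partial_sT_s\ge c\,\kappa^2\,\P[\mathcal L_s].
\end{equation}
Indeed, the right side is nondecreasing in $s$, so the lemma follows by integrating
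$\partial_s(e^sT_s)$.

Fix a possible value $U$ of $\mathcal C_s$. The set $\Omega'=\Omega\setminus U^+$ is
finite, and its boundary is the union of
\[
X=\{x\in\Omega':x\text{ is adjacent to }U^+\}\quad\text{and}\quad
Y=\partial\Omega\setminus U^+.
\]
Let $\tau(x,y)$ be the probability that $x$ and $y$ are connected in the restriction
of $\omega_s$ to $\Omega'$, so that $\tau(x,x)=1$. Write
$\tau(v,X)=\sum_{x\in X}\tau(v,x)$, and likewise for $Y$. Define
\[
M(U)=|\partial\Omega\cap U^+|+\sum_{x\in X}\tau(x,Y).
\]

\emph{Step 1: $T_s+\partial_sT_s\ge\E[M(\mathcal C_s)]$.} By Russo's formula,
$\partial_sT_s$ is at least the sum, over links of length at most $L+2$, of the
expected increase of $|\mathcal C_s\cap\partial\Omega|$ when that link is added.
Condition on $\mathcal C_s=U$. A site of $\partial\Omega\cap U^+$ is either already in
$U$, or is gained by adding a link from it to $U$. For $x\in X$, adding a link from $x$
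to $U$ gains at least $\tau(x,Y)$ sites on average, by \eqref{eq:fresh}. These links are
all distinct, which proves the claim.

\emph{Step 2: $M(U)\ge c\kappa^2$ if $\Omega$ contains $m^a$ disjoint paths from $U$ to
$\partial\Omega$.} We may assume that $M(U)\le\kappa^2\le m^{2d}$.

Let $v\in\Omega'$. If $B_m(v)\subset\Omega'$, then $\tau(v,X)+\tau(v,Y)\ge\kappa$ by the
definition of $\kappa$. Otherwise, by Lemma~\ref{lem:twopoint}, an open path from $v$
leaves $\Omega'$ within $B_{2m}(v)$ with probability at least $m^{-b}$, where
$b=b(d,L,h)$. In that case some $w\in\partial\Omega'\cap B_{2m}(v)$ has
$\tau(v,w)\ge\eta:=m^{-b-d-1}$. Say that $v$ has \emph{type $X$} if
\begin{equation}\label{eq:type}
\tau(v,X)\ge\kappa/2,\qquad\text{or}\qquad
\tau(v,w)\ge\eta\ \text{ for some }w\in X\cap B_{2m}(v).
\end{equation}
Define \emph{type $Y$} in the same way. We have shown that every site of $\Omega'$ has
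at least one type. Sites of $X$ have type $X$, and sites of $Y$ have type $Y$.

The exceptional set
\[
H=(\partial\Omega\cap U^+)\cup\{x\in X:\tau(x,Y)\ge\eta^3\}
\cup\{y\in Y:\tau(y,X)\ge\eta^3\}
\]
has at most $2\eta^{-3}M(U)\le2m^{3b+5d+3}$ sites. Take $a=3b+6d+4$. For large $m$,
fewer than $m^a$ sites are within distance $2m$ of $H$, so one of the given paths avoids
all of them. It starts in $U$ and ends in $\partial\Omega\setminus H\subset Y$. After
its last visit to $U^+$, it is a path in $\Omega'$ from $X$ to $Y$. On this final piece
there are equal or adjacent sites $v$ of type $X$ and $v'$ of type $Y$. We have
$\tau(v,v')\ge c_2:=\P[0\in\omega]^2$, so FKG gives
\begin{equation}\label{eq:product}
\tau(x,y)\ge c_2\,\tau(x,v)\,\tau(v',y)\qquad(x\in X,\ y\in Y).
\end{equation}
For large $m$, each of $c_2$, $\tau(v,X)$ and $\tau(v',Y)$ is at least $\eta$. If $v$
satisfied the second condition in \eqref{eq:type}, then \eqref{eq:product} would give
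$\tau(w,Y)\ge\eta^3$. So $w$ would be a site of $H$ within distance $2m$ of the path,
which is impossible. Hence $\tau(v,X)\ge\kappa/2$, and in the same way
$\tau(v',Y)\ge\kappa/2$. Summing \eqref{eq:product} over $x$ and $y$ gives
$M(U)\ge c_2\kappa^2/4$.

Steps 1 and 2 together prove \eqref{eq:quadratic}.
\end{proof}

\end{document}
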